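# A Cauchy formula that reproduces $n$-regular functions, in every even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy–Fueter formula of Frenkel and Libine for an $n$-regular function $f$ on $\mathbb H$ returns $(\deg+2)\cdots(\deg+n)f$. We prove a formula with the same kernel that returns $f$ itself, and we prove it in every even dimension $2m\ge4$. It applies when a certain class in $H^m\otimes E$ vanishes, where $E$ is an explicit finite-dimensional space. This condition is necessary, every class occurs, and finitely many explicit period terms give a formula for all $f$. The Frenkel–Libine formula is a special case, and their operator turns out to be minimal. We also characterize the Runge pairs for $n$-regular functions and compute their sheaf cohomology on every open set. In particular, for every $n\ge2$, the inhomogeneous $n$-Cauchy–Fueter equation on an open set $U\subset\mathbb H$ is solvable for all compatible data if and only if $H^3(U)=0$.

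## 1. Previous results and what is new

Frenkel and Libine [FL, §3] proved that, if $f$ is $n$-regular near the closure of a bounded domain $\Omega\subset\mathbb H$ with piecewise $C^1$ boundary, then for $W\in\Omega$
$$
\frac1{2\pi^2}\int_{\partial\Omega}k_{n/2}(Z-W)\,(Dz\otimes Z\otimes\cdots\otimes Z)\,f(Z)=(\deg+2)\cdots(\deg+n)f(W).\tag{FL}
$$
Here $\deg$ is the Euler operator and $k_{n/2}(Z-W)=2^{-n}\nabla_W^{\otimes n}|Z-W|^{-2}$. The essential feature is that the kernel is itself $n$-regular. To recover $f$ one must invert the operator on the right, which they do on star-shaped domains and on $\mathbb H\setminus\{0\}$. They ask how their results extend to Clifford analysis.

Other representation formulas are known, such as the classical Cauchy–Fueter formula in one tensor slot and the formulas of Bochner–Martinelli type in [W, WR]. These do not require an $n$-regular kernel.

Chang, Markina and Wang [CMW] proved that the first cohomology of the $n$-Cauchy–Fueter complex is finite-dimensional on bounded smooth domains in $\mathbb H$. They asked on which domains the inhomogeneous equation is always solvable. Li and Zhang [LZ1] answered this for $n=2$, where the condition is $H^3=0$; see also the sequel [LZ2]. The corresponding equations on $\mathbb R^6$ are studied in [KWZ].

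This paper proves the following for all $n\ge2$ and all even dimensions at least four.

* There is a Cauchy formula with $n$-regular kernel for $f$ itself (Theorem 1). We determine exactly when it applies (Theorem 2) and give the correction terms otherwise (Theorem 3).
* Formula (FL) extends to these dimensions, and its operator is minimal (Theorem 4).
* Runge pairs have a topological characterization (Theorem 5).
* The sheaf cohomology of $n$-regular functions is given by de Rham cohomology on every open set (Theorem 6).

To my knowledge these theorems are new, apart from the case $n=2$ in dimension four of Theorem 6 [LZ1] and the classical ingredients credited next.

In dimension four, lowering the spin with twistors, the resulting charges, and their role as obstructions to potentials are classical [PR, Ch. 6; EPW]. Hertz potentials for higher spin go back to Penrose [P]; see also [ABJ]. Lemma 11 is a case of Kostant's theorem [K], and its use in Lemma 12 follows the BGG method [CSS]. We prove both lemmas directly. The correction terms are modelled on the Biot–Savart forms used to approximate harmonic forms in [PH].

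Besides elementary representation theory and sheaf theory, we use Alexander duality, de Rham's theorems for forms and currents [dR], and two facts from [H, §4.4]:

* **(H1)** $\Delta:C^\infty(U)\to C^\infty(U)$ is onto for every open $U$.
* **(H2)** Let $U\subset U'$ be open, and suppose $U'\setminus U$ has no nonempty compact relatively open subset. Then every harmonic function on $U$ is a $C^\infty(U)$-limit of harmonic functions on $U'$.

All homology and de Rham cohomology has complex coefficients.

## 2. Definitions and results

Fix $m,n\ge2$ and put $N=n-2$.

**Spinors.** Let $\gamma_1,\dots,\gamma_{2m}$ be Hermitian Clifford generators on the spinor space $S=S^+\oplus S^-$, with $\gamma_i\gamma_{i'}+\gamma_{i'}\gamma_i=2\delta_{ii'}$. Let $p_\pm$ be the projections onto $S^\pm$. Put $\Gamma=p_+-p_-$ and $\gamma(x)=\sum x^i\gamma_i$ for $x\in\mathbb R^{2m}$.

On $S^{\otimes n}$, a superscript $(j)$ denotes action in slot $j$. Operators in different slots commute. Put
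$$
x_j=\gamma(x)^{(j)},\qquad D_j=\sum_i\gamma_i^{(j)}\partial_i,\qquad Q=D_1\cdots D_n .
$$
Thus $x_j$ is an operator, while coordinates carry upper indices.

Let $V^\pm=V_n^\pm$ be the span of the tensors $s^{\otimes n}$ with $s\in S^\pm$ a pure spinor. This is the $n$-th Cartan power of $S^\pm$. For $m=2,3$ it is the whole symmetric power. Let $\Pi^\pm$ be the orthogonal projection of $S^{\otimes n}$ onto $V^\pm$.

A smooth function $f:U\to V^+$ is **$n$-regular** if $D_jf=0$ for all $j$. These functions are harmonic and form a sheaf $\mathcal R_n$. For $m=2$ and $\gamma(X)=\left(\begin{smallmatrix}0&X^+\\X&0\end{smallmatrix}\right)$, $X\in\mathbb H$, they are the left $n$-regular functions of [FL].

**Forms.** Put $\kappa=\Gamma^{(1)}\Gamma^{(2)}$ and
$$
\varepsilon_i=\tfrac12\big(\gamma_i^{(1)}+\kappa\gamma_i^{(2)}\big),\qquad
\iota_i=\varepsilon_i^*=\tfrac12\big(\gamma_i^{(1)}-\kappa\gamma_i^{(2)}\big).
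$$
Writing $\{\,,\}$ for the anticommutator, we have $\{\varepsilon_i,\varepsilon_{i'}\}=0$ and $\{\varepsilon_i,\iota_{i'}\}=\delta_{ii'}$. Since $\dim S\otimes S=2^{2m}$, we may identify the first two slots unitarily with $\Lambda=\Lambda^\bullet\mathbb C^{2m}$ so that $\varepsilon_i=dx^i\wedge$.

Functions with values in $S^{\otimes n}=\Lambda\otimes S^{\otimes N}$ then become $S^{\otimes N}$-valued differential forms, and distributions become currents. We write $d=\sum\varepsilon_i\partial_i$ and $\delta=\sum\iota_i\partial_i$.

**Charges.** Let $T_x=(1+\gamma(x)p_+)^{\otimes N}$ act in slots $3,\dots,n$. Then $T_xT_y=T_{x+y}$. Put
$$
E=\operatorname{span}\{(s+\gamma(x)s)^{\otimes N}:\ x\in\mathbb R^{2m},\ s\in S^+\text{ pure}\},
$$
so that $E=\mathbb C$ if $N=0$. We shall see that $E$ is the $N$-th Cartan power of a half-spin representation of $\mathfrak{so}(2m+2,\mathbb C)$. For $m=2$ it is $\operatorname{Sym}^{n-2}\mathbb C^4$, of dimension $\binom{n+1}{3}$.

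For $f\in\mathcal R_n(U)$ set
$$
\omega(f)(x)=T_xf(x).
$$
This is a closed $E$-valued $m$-form (§3). Its class $q(f)\in H^m(U)\otimes E$ is the **charge** of $f$.

**The kernel** is
$$
K(x)=\frac{(m+n-2)!}{(n-2)!\,\pi^m}\;\frac{\gamma(x)^{\otimes n}}{|x|^{2(m+n-1)}}\;\Pi^- .
$$
Its columns are $n$-regular for $x\neq0$ (§3). Below, $\nu$ denotes the outward unit normal, also viewed as a 1-form.

**Theorem 1 (Cauchy formula).** *Let $\Omega\subset\mathbb R^{2m}$ be bounded and open with piecewise $C^1$ boundary, and let $f$ be $n$-regular near $\overline\Omega$. Let $A$ be a smooth $S^{\otimes N}$-valued $(m-1)$-form near $\partial\Omega$ such that $dA$ and $\omega(f)$ have the same pull-back to $\partial\Omega$. Then*
$$
\int_{\partial\Omega}K(x-y)\,T_{-y}\,(\nu\wedge A)(y)\,dS(y)=
\begin{cases}f(x),&x\in\Omega,\\0,&x\notin\overline\Omega.\end{cases}\tag{1}
$$

The condition on $A$ involves only the boundary values of $f$. Such an $A$ exists whenever $q(f)=0$ near $\overline\Omega$. In particular it exists for every $f$ if $\Omega$ is smooth and $H^m(\Omega)=0$.

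No other $n$-regular kernel does better. Say that $f\in\mathcal R_n(U)$ is **Cauchy representable** if on each open $U'\Subset U$ it can be written as $\int_YL(x,y)\,d\mu(y)$, where:

* $\mu$ is a finite measure on a compact set $Y$ disjoint from $U'$;
* $L$ is continuous on $U'\times Y$;
* each $L(\cdot,y)$ extends to an $n$-regular function on $\mathbb R^{2m}\setminus\{y\}$.

**Theorem 2 (the exact obstruction).** *For every open $U\subset\mathbb R^{2m}$, the sequence*
$$
\{h:U\to V^-\text{ harmonic}\}\xrightarrow{\ Q\ }\mathcal R_n(U)\xrightarrow{\ q\ }H^m(U)\otimes E\longrightarrow0
$$
*is exact. Moreover, $f$ is Cauchy representable if and only if $q(f)=0$.*

For a smooth singular $m$-chain $\Sigma$ with support $|\Sigma|$, let $[\Sigma]$ be its current of integration, viewed as an $m$-form with measure coefficients. For $e\in E$ and $x\notin|\Sigma|$ put
$$
\Phi_{\Sigma,e}(x)=\int K(x-y)\,T_{-y}\,([\Sigma]\otimes e)(dy).
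$$

**Theorem 3 (formula for all $f$).**

(a) *The function $\Phi_{\Sigma,e}$ extends to an $n$-regular function on $\mathbb R^{2m}\setminus|\partial\Sigma|$. Its charge is the class of $[\Sigma]\otimes e$.*

(b) *Let $\Omega$ be bounded with smooth boundary, and let $z_1,\dots,z_r$ be a basis of $H_m(\overline\Omega)$. By Alexander duality, choose $m$-chains $\Sigma_\alpha$ with boundaries outside $\overline\Omega$ whose currents represent the dual basis of $H^m(\overline\Omega)$. Let $f$ be any $n$-regular function near $\overline\Omega$, and put $e_\alpha=\int_{z_\alpha}\omega(f)$. Then $\omega(f-\sum_\alpha\Phi_{\Sigma_\alpha,e_\alpha})$ has a primitive $A$ near $\overline\Omega$, and*
$$
f(x)=\sum_{\alpha=1}^r\Phi_{\Sigma_\alpha,e_\alpha}(x)+\int_{\partial\Omega}K(x-y)\,T_{-y}\,(\nu\wedge A)(y)\,dS(y),\qquad x\in\Omega .
$$

Put $\psi_n(t)=(t+m)(t+m+1)\cdots(t+m+n-2)$.

**Theorem 4 (extension and optimality of (FL)).**

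(a) *Let $\Omega$ be as in Theorem 1. For every $f$ that is $n$-regular near $\overline\Omega$,*
$$
\frac{(-1)^n(n-2)!}{2}\int_{\partial\Omega}K(x-y)\,\nu_1y_2\cdots y_n\,f(y)\,dS(y)=
\begin{cases}\psi_n(\deg)f(x),&x\in\Omega,\\0,&x\notin\overline\Omega.\end{cases}
$$
*For $m=2$ this is (FL).*

(b) *Suppose $H^m(U)\ne0$, and let $\psi$ be a polynomial. Then $\psi(\deg)f$ is Cauchy representable for every $f\in\mathcal R_n(U)$ if and only if $\psi_n$ divides $\psi$.*

Part (b) applies, for example, to $U=\mathbb H\setminus\mathbb R$.

**Theorem 5 (Runge pairs).** *Let $U\subset U'$ be open. The restrictions of functions in $\mathcal R_n(U')$ are dense in $\mathcal R_n(U)$, for locally uniform convergence, if and only if both of the following hold:*

(i) *$U'\setminus U$ has no nonempty compact relatively open subset;*

(ii) *$H_m(U)\to H_m(U')$ is injective.*

**Theorem 6 (cohomology).** *For every open $U\subset\mathbb R^{2m}$ and every $j\ge1$,*
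$$
H^j(U,\mathcal R_n)\cong H^{m+j}(U)\otimes E .
$$

For $m=2$, the $n$-Cauchy–Fueter complex $(\mathscr D_0,\mathscr D_1)$ is a fine resolution of $\mathcal R_n$ ([W]; see [LZ1, §2]). Hence, for smooth functions on any open $U\subset\mathbb H$,
$$
\ker\mathscr D_1/\operatorname{im}\mathscr D_0\cong H^3(U)\otimes\operatorname{Sym}^{n-2}\mathbb C^4 .
$$
So $\mathscr D_0u=g$ is solvable for all $g$ with $\mathscr D_1g=0$ if and only if $H^3(U)=0$. This answers the question of [CMW] for every $n\ge 2$, in the $C^\infty(U)$ setting of [LZ1].

## 3. Algebraic identities

For $j\ne l$ put $C_{jl}=\sum_i\gamma_i^{(j)}\gamma_i^{(l)}$. The Clifford relations give
$$
\{x_j,C_{jl}\}=2x_l,\qquad x_jx_lC_{jl}=C_{jl}x_jx_l.\tag{2}
$$

If $s$ is pure, then $C_{12}(s\otimes s)=0$. Indeed, take dual bases $u_i,w_i$ of complementary maximal isotropic subspaces of $\mathbb C^{2m}$ with $\gamma(u_i)s=0$. Then $C_{12}=\sum_i\big(\gamma(u_i)\otimes\gamma(w_i)+\gamma(w_i)\otimes\gamma(u_i)\big)$, and each term kills $s\otimes s$.

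The form-degree operator is $\sum\varepsilon_i\iota_i=m+\frac12\kappa C_{12}$. Hence $\Lambda^m=\ker C_{12}$.

The operator $\kappa$ anticommutes with all $\varepsilon_i$ and $\iota_i$, so it is a scalar multiple of the parity operator on $\Lambda$. It fixes $s\otimes s\in\Lambda^m$, so $\kappa=(-1)^{p-m}$ on $\Lambda^p$. Since $\kappa\gamma_i^{(2)}=-\gamma_i^{(2)}\kappa$, we obtain
$$
\begin{aligned}
\varepsilon_i&=\tfrac12(\gamma_i^{(1)}-\gamma_i^{(2)}),\quad \iota_i=\tfrac12(\gamma_i^{(1)}+\gamma_i^{(2)})&&\text{on }\Lambda^m,\\
\varepsilon_i&=\tfrac12(\gamma_i^{(1)}+\gamma_i^{(2)})&&\text{on }\Lambda^{m-1}.
\end{aligned}\tag{3}
$$
For an $m$-form or $m$-current $\beta$ it follows that
$$
d\beta=\tfrac12(D_1-D_2)\beta,\qquad d\delta\beta=\tfrac12(\Delta+D_1D_2)\beta .\tag{4}
$$
In particular, $D_1D_2\beta=\Delta\beta$ if $\beta$ is closed.

**Lemma 7.** *We have $\bigcap_{j<l}\ker C_{jl}=V^+\oplus V^-$ and $Q\Pi^-=\Pi^+Q$.*

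*Proof.* Call the intersection $V$. It contains $V^\pm$. On $\ker C_{jl}$ we have $\Gamma^{(j)}\Gamma^{(l)}=1$, as shown above for slots $1,2$. Also $V$ is stable under each $\Gamma^{(j)}$. So $V$ is the sum of its intersections with $(S^+)^{\otimes n}$ and $(S^-)^{\otimes n}$.

The Casimir operator of $\mathfrak{so}(2m)$ on $S^{\otimes n}$ is
$$
-\tfrac14\sum_{i<i'}\Big(\sum_j\gamma_i^{(j)}\gamma_{i'}^{(j)}\Big)^2=\text{const}-\tfrac14\sum_{j<l}C_{jl}^2 .
$$
The $C_{jl}$ are Hermitian. Hence the nonzero space $V\cap(S^\pm)^{\otimes n}$ is the top eigenspace of the Casimir operator in $(S^\pm)^{\otimes n}$. That eigenspace is the Cartan power $V^\pm$.

For a real unit vector $\xi$, the unitary operator $\xi_1\cdots\xi_n$ commutes with every $C_{jl}$ by (2), and it reverses all chiralities. So it exchanges $V^+$ and $V^-$. By homogeneity, $\xi_1\cdots\xi_n\Pi^-=\Pi^+\xi_1\cdots\xi_n$ for all $\xi$, which is the second claim. ∎

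Let $I=\{3,\dots,n\}$. For $J\subset I$ write $D_J=\prod_{j\in J}D_j$ and $x_J=\prod_{j\in J}x_j$. For any $(m-1)$-current $a$, Lemma 7 and (4) give
$$
Q\,\Pi^-da=\Delta\,\Pi^+D_I\,da .\tag{5}
$$

For $j\in I$ put $\theta_j=\sum_i\varepsilon_i\gamma_i^{(j)}$. Then
$$
\theta_j=\tfrac12(C_{1j}+\kappa C_{2j}),\qquad\theta_j^*=\tfrac12(C_{1j}-\kappa C_{2j}).\tag{6}
$$
Both operators kill $V^\pm$. Together with the anticommutation relations, this gives
$$
\theta_j\Pi^\pm=0=\Pi^\pm\theta_j,\qquad\{\theta_j,D_j\}=2d,\qquad\{\theta_j,\delta\}=D_j .\tag{7}
$$
Also, $\theta_j$ commutes with $D_l$ for $l\in I\setminus\{j\}$.

Put $P_i=\sum_{j\in I}(\gamma_ip_+)^{(j)}$. These operators commute, and $T_x=\exp\sum x^iP_i$. Therefore
$$
d\circ T_x=T_x\circ(d+\theta),\qquad\text{where }\ \theta=\sum_i\varepsilon_iP_i=\sum_{j\in I}\theta_jp_+^{(j)}.\tag{8}
$$
We have $\theta^2=0$ and, by (7), $\theta\Pi^\pm=0=\Pi^\pm\theta$.

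If $f$ is $n$-regular, then $df=0$ by (4), and $\theta f=0$. So $\omega(f)$ is closed. It takes values in $\Lambda^m\otimes E$ because $T_xs^{\otimes n}=(s\otimes s)\otimes(s+\gamma(x)s)^{\otimes N}$ for pure $s\in S^+$.

Finally, let $G(x)=\frac{(m-2)!}{4\pi^m}|x|^{2-2m}$ be the fundamental solution of $-\Delta$, and put
$$
c=(-2)^NN!.
$$
For $v\in V^-$, induction on $j$ gives
$$
D_j\cdots D_1\big(\phi(|x|^2)v\big)=2^j\phi^{(j)}(|x|^2)\,x_1\cdots x_j\,v .
$$
Indeed, when $D_j$ falls on a factor $x_l$ it produces $C_{lj}$, which commutes with the remaining factors and kills $v$. Applying this to $G$, we find
$$
K=c^{-1}(QG)\,\Pi^-\quad\text{for }x\ne0.\tag{9}
$$
We use (9) to extend $K$ to a distribution on $\mathbb R^{2m}$.

If $h$ is harmonic and $V^-$-valued, then $Qh$ is $n$-regular, by Lemma 7 and $D_j^2=\Delta$. In particular the columns of $K$ are $n$-regular away from $0$.

## 4. Proof of the Cauchy formula

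For a form $a$ and $J\subset I$, let $a_J$ be the component of $a$ lying in $S^-$ in the slots of $J$ and in $S^+$ in the slots of $I\setminus J$. If $f$ is $V^+$-valued, the equation $(d+\theta)a=f$ reads
$$
da_\emptyset=f,\qquad da_J=-\sum_{j\in J}\theta_ja_{J\setminus j}\quad(J\ne\emptyset).\tag{10}
$$

**Lemma 8.** *Let $a$ be an $(m-1)$-current on an open set with $(d+\theta)a=f$, where $f$ is $V^+$-valued. Then $\Pi^-da=0$ and $\Pi^+D_I\,da=cf$.*

*Proof.* First, $\Pi^-da=\Pi^-f-\Pi^-\theta a=0$.

Next put $F_J=\Pi^+D_J\,da_J$. Then $F_\emptyset=f$ and, by chirality, $F_I=\Pi^+D_I\,da$. For $j\in J$, (7) gives
$$
\Pi^+D_J\theta_j=\Pi^+D_{J\setminus j}(2d-\theta_jD_j)=2\,\Pi^+D_{J\setminus j}\,d .
$$
So (10) yields $F_J=-2\sum_{j\in J}F_{J\setminus j}$ for $J\neq\emptyset$. By induction, $F_J=(-2)^{|J|}|J|!\,f$. ∎

For a compactly supported $S^{\otimes N}$-valued $m$-current $\eta=\eta(y)$, define
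$$
\mathcal K\eta=K*(T_{-y}\eta)=c^{-1}\,Q\big(G*\Pi^-T_{-y}\eta\big).\tag{11}
$$
Since $\Pi^-f=0$ for $n$-regular $f$, we have
$$
\mathcal K(\chi\,\omega(f))=0\tag{12}
$$
for every bounded measurable scalar function $\chi$ with compact support in the domain of $f$.

**Proposition 9.** *Let $\eta$ be a closed, compactly supported $m$-current on $\mathbb R^{2m}$. Suppose $\eta=\omega(f)$ on an open set $O$, with $f\in\mathcal R_n(O)$. Then $\mathcal K\eta=-f$ on $O$.*

*Proof.* Since $H^m_c(\mathbb R^{2m})=0$, we can write $\eta=d\beta$ with $\beta$ a compactly supported current. Put $a=T_{-y}\beta$. By (8), $T_{-y}\eta=(d+\theta)a$. Using $\Pi^-\theta=0$ and (5),
$$
c\,\mathcal K\eta=G*(Q\Pi^-da)=G*\Delta(\Pi^+D_I\,da)=-\Pi^+D_I\,da .
$$
On $O$ we have $(d+\theta)a=f$, so the right side equals $-cf$ there by Lemma 8. ∎

**Proof of Theorem 1.** By the divergence theorem, $d1_\Omega=-\nu\,dS$. Put
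$$
\eta=1_\Omega\,\omega(f)-\nu\wedge A\,dS=1_\Omega\,\omega(f)+d1_\Omega\wedge A .
$$
Then $d\eta=-\nu\wedge(\omega(f)-dA)\,dS$, which vanishes by the hypothesis on $A$.

On $O=\mathbb R^{2m}\setminus\partial\Omega$, the function $1_\Omega f$ is $n$-regular and $\eta=\omega(1_\Omega f)$. Proposition 9 and (12) give
$$
1_\Omega f=-\mathcal K\eta=\mathcal K(\nu\wedge A\,dS)\quad\text{on }O.
$$
This is (1). ∎

## 5. Functions of charge zero

**Proposition 10.** *For $f\in\mathcal R_n(U)$ the following are equivalent:*

(a) *$q(f)=0$;*

(b) *$f=Qh$ for some harmonic $h:U\to V^-$;*

(c) *$f$ is Cauchy representable.*

*Proof.* (a)⇒(b). Write $\omega(f)=dA$ and put $a=T_{-x}A$, so that $(d+\theta)a=f$. By (H1), choose an $(m-1)$-form $b$ on $U$ with $\Delta b=a$. Set $h=c^{-1}\Pi^-db$. By Lemma 8 and (5),
$$
\Delta h=c^{-1}\Pi^-da=0,\qquad Qh=c^{-1}\Pi^+D_I\,da=f .
$$

(b)⇒(a). Define an $(m-1)$-form $a$ by its components
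$$
a_J=c_{|J|}\,D_{I\setminus J}\,\delta h,\qquad c_k=2(-2)^kk!.
$$
These have the required chiralities. By (4), $da_\emptyset=Qh=f$. By (7), $\theta_j\delta h=D_jh$, and hence
$$
\theta_jD_j\delta h=2d\delta h-D_j\theta_j\delta h=2d\delta h-\Delta h=2d\delta h .
$$
So for $|J|=k\ge1$,
$$
da_J+\sum_{j\in J}\theta_ja_{J\setminus j}=(c_k+2kc_{k-1})\,D_{I\setminus J}\,d\delta h=0 .
$$
Thus (10) holds, and $\omega(f)=d(T_xa)$.

(a)⇒(c). Apply Theorem 1 to a smooth $\Omega$ with $U'\Subset\Omega\Subset U$.

(c)⇒(a). Since $m\ge2$, we have $H^m(\mathbb R^{2m}\setminus\{y\})=0$. So each $\omega(L(\cdot,y))$ has zero periods. By Fubini's theorem, $\omega(f)$ has zero period over every $m$-cycle in $U'$. Every cycle in $U$ lies in some $U'\Subset U$, so $q(f)=0$. ∎

## 6. Every charge occurs

The operators $\gamma_i\gamma_{i'}$ $(i\ne i')$, $\Gamma$ and $\gamma_ip_\pm$ span a Lie algebra $\mathfrak g\cong\mathfrak{so}(2m+2,\mathbb C)$, which acts on $S$ by a half-spin representation. Let $\mathfrak g$ act on $S^{\otimes N}$ by the Leibniz rule. Then $\gamma_ip_+$ acts as $P_i$, and $\gamma_ip_-$ acts as $P_i^*$.

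The subspace $V_N^+$ is irreducible under the $\gamma_i\gamma_{i'}$, stable under $\Gamma$, and killed by the $P_i^*$. By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak g$-module it generates is
$$
\mathbb C[P_1,\dots,P_{2m}]\,V_N^+=\sum_xT_xV_N^+=E.
$$
Thus $E$ is the $N$-th Cartan power of the $\mathfrak g$-module $S$.

In particular, $\theta$ and $\theta^*$ preserve $\Lambda\otimes E$. The action of $\Gamma$ gives an orthogonal grading $E=E_0\oplus\dots\oplus E_N$ by the number of slots lying in $S^-$, and $\theta$ raises this grade by one. Taking graded components of $(s+\gamma(x)s)^{\otimes N}$ shows that every $E_k$ is nonzero, that $V^+\subset\Lambda^m\otimes E_0$, and that $V^-\subset\Lambda^m\otimes E_N$.

We also have
$$
C_{jl}=1-\Gamma^{(j)}\Gamma^{(l)}\quad\text{on }\Lambda\otimes E,\qquad j\ne l\text{ in }I.\tag{13}
$$
To see this, expand $(s+\gamma(x)s)^{\otimes2}$ in slots $j,l$ as $(1+x_j+x_l+x_jx_l)(s\otimes s)$. By (2), both sides of (13) send it to $2(x_j+x_l)(s\otimes s)$.

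Put $B=\theta(\Lambda^{m-1}\otimes E)$.

**Lemma 11.** *The kernel of $\theta$ on $\Lambda^m\otimes E$ is the orthogonal sum $V^+\oplus V^-\oplus B$.*

*Proof.* Since $\theta^2=0$, this kernel is the orthogonal sum of $B$ and $\ker\theta\cap\ker\theta^*$. The latter space is graded and contains $V^\pm$. So let $0\ne u\in\Lambda^m\otimes E_k$ satisfy $\theta u=\theta^*u=0$. By Lemma 7 it suffices to show that every $C_{jl}$ kills $u$.

Put $\tau_j=\theta_jp_+^{(j)}$, so that $\theta=\sum\tau_j$ and $\tau_j^*=\theta_j^*p_-^{(j)}$. For $j\ne l$ we have $\{\tau_j,\tau_l^*\}=C_{jl}\,p_+^{(j)}p_-^{(l)}$. Since $C_{jl}$ commutes with $\Gamma^{(j)}\Gamma^{(l)}$, (13) gives
$$
\sum_{j\ne l}\{\tau_j,\tau_l^*\}u=\sum_{j<l}\tfrac12(1-\Gamma^{(j)}\Gamma^{(l)})C_{jl}u=\sum_{j<l}(1-\Gamma^{(j)}\Gamma^{(l)})u=2k(N-k)u,
$$
where $j,l$ range over $I$. Therefore
$$
0=\|\theta u\|^2+\|\theta^*u\|^2=\sum_{j\in I}\big(\|\tau_ju\|^2+\|\tau_j^*u\|^2\big)+2k(N-k)\|u\|^2 .
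$$
Hence $k=0$ or $k=N$, and (13) gives $C_{jl}u=0$ for $j,l\in I$.

If $k=0$, the same identity gives $\theta_ju=0$ for all $j\in I$. If $k=N$, it gives $\theta_j^*u=0$. Now
$$
\theta_j^*\theta_j-\theta_j\theta_j^*=\sum_{i,i'}(\iota_i\varepsilon_{i'}-\varepsilon_i\iota_{i'})\,\gamma_i^{(j)}\gamma_{i'}^{(j)}=\sum_i(\iota_i\varepsilon_i-\varepsilon_i\iota_i),
$$
because the terms with $i\ne i'$ cancel in pairs. The last operator vanishes on $\Lambda^m$. So $\|\theta_ju\|=\|\theta_j^*u\|$, and both are zero.

By (6), $C_{1j}u=C_{2j}u=0$. Finally, $C_{12}u=0$ because $u$ has form degree $m$. ∎

Let $W=V^-\oplus B$, and let $\pi$ be the orthogonal projection of $\Lambda^m\otimes E$ onto $W$. It preserves the grading. Let $\mathcal Z$ be the sheaf of smooth closed $E$-valued $m$-forms, and define
$$
\rho:\mathcal Z(U)\to C^\infty(U,W),\qquad\rho(\eta)=\pi\,T_{-x}\eta .
$$

**Lemma 12.** *For every open $U$:*

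(a) *$\ker\rho=\omega(\mathcal R_n(U))$;*

(b) *$\rho$ maps the exact $E$-valued forms onto $C^\infty(U,W)$.*

*Proof.* (a) We have $\rho(\omega(f))=\pi f=0$. Conversely, let $0\neq\eta\in\ker\rho$ and put $b=T_{-x}\eta$. Then $(d+\theta)b=0$ and $\pi b=0$.

Let $b_k$ be the highest graded component of $b$ that is not identically zero. The grade $k+1$ part of the first equation is $\theta b_k=0$. Also $\pi b_k=0$. By Lemma 11, $b_k$ takes values in $V^+$. So $k=0$, and $b$ is $V^+$-valued.

Now $db=0$, so $D_1b=D_2b$ by (4). The two sides have opposite chirality in the first slot, so both vanish. Since $b$ is a symmetric tensor, $D_jb=0$ for all $j$. Thus $\eta=\omega(b)$ with $b\in\mathcal R_n(U)$.

(b) By (8), we must show that
$$
\pi(d+\theta):C^\infty(U,\Lambda^{m-1}\otimes E)\to C^\infty(U,W)
$$
is onto.

Let $B_k$ be the grade $k$ part of $B$. We show by induction that the image contains $C^\infty(U,B_k)$, starting from $B_0=0$. For $k\ge1$, write $w\in C^\infty(U,B_k)$ as $\theta u$ with $u\in C^\infty(U,\Lambda^{m-1}\otimes E_{k-1})$. Then $\pi(d+\theta)u=w+\pi\,du$. The term $\pi\,du$ has grade $k-1<N$, so it takes values in $B_{k-1}$ and lies in the image by induction. Hence so does $w$.

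Next let $w\in C^\infty(U,V^-)$. By (H1), choose $h\in C^\infty(U,V^-)$ with $\Delta h=2w$. By (4),
$$
\Pi^-(d+\theta)\delta h=\tfrac12\Pi^-(\Delta+D_1D_2)h=w,
$$
since $D_1D_2h$ has positive chirality in the first slot. So $\pi(d+\theta)\delta h-w$ is $B$-valued, and $w$ lies in the image. ∎

**Proof of Theorem 2.** By Proposition 10, only the surjectivity of $q$ remains. Given $\eta\in\mathcal Z(U)$, Lemma 12(b) provides $A$ with $\rho(dA)=\rho(\eta)$. By Lemma 12(a), $\eta-dA=\omega(f)$ for some $f\in\mathcal R_n(U)$. Then $q(f)$ is the class of $\eta$. ∎

**Proof of Theorem 6.** By Lemma 12, the sequence of sheaves
$$
0\to\mathcal R_n\xrightarrow{\ \omega\ }\mathcal Z\xrightarrow{\ \rho\ }C^\infty(\cdot,W)\to0
$$
is exact on sections over every open set. The last sheaf is fine. The long exact sequence therefore gives $H^j(U,\mathcal R_n)\cong H^j(U,\mathcal Z)$ for all $j\ge1$. The $E$-valued de Rham complex in degrees $\ge m$ is a fine resolution of $\mathcal Z$. Hence $H^j(U,\mathcal Z)\cong H^{m+j}(U)\otimes E$. ∎

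## 7. Proofs of Theorems 3, 4 and 5

**Proof of Theorem 3.** (a) Let $U=\mathbb R^{2m}\setminus|\partial\Sigma|$ and $\eta=[\Sigma]\otimes e$. This current is closed on $U$. By Theorem 2 and de Rham's theorem for currents, there are $g\in\mathcal R_n(U)$ and a current $\beta$ on $U$ with $\omega(g)-\eta=d\beta$.

Given an open $U'\Subset U$, take $\chi\in C_c^\infty(U)$ equal to $1$ on $U'$. On $\mathbb R^{2m}$,
$$
d(\chi\beta)=\chi\,\omega(g)-\eta+\mu,\qquad\mu=d\chi\wedge\beta+(1-\chi)\eta .
$$
The left side is closed and compactly supported, and it equals $\omega(g)$ on $U'\setminus|\Sigma|$. Proposition 9 and (12) give
$$
\Phi_{\Sigma,e}=\mathcal K\eta=g+\mathcal K\mu\quad\text{on }U'\setminus|\Sigma| .
$$

The current $\mu$ has compact support and vanishes on $U'$. So by (11), $\mathcal K\mu$ is $Q$ applied to a harmonic $V^-$-valued function on $U'$. It is therefore $n$-regular there, with charge zero by Proposition 10. Thus $\Phi_{\Sigma,e}$ extends to an $n$-regular function on $U'$ with the same periods as $g$.

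Since $|\Sigma|$ is nowhere dense, the extensions for different $U'$ agree. They define an $n$-regular function on $U$ with charge $q(g)$, which is the class of $\eta$.

(b) Choose a neighbourhood of $\overline\Omega$ that deformation retracts onto $\overline\Omega$, avoids every $|\partial\Sigma_\alpha|$, and lies in the domain of $f$. By (a), the function $f-\sum\Phi_{\Sigma_\alpha,e_\alpha}$ has charge zero on it. Apply Theorem 1 to this function. ∎

**Proof of Theorem 4.** The operator $\deg=\sum x^i\partial_i$ preserves $n$-regularity, since $D_j\deg=(\deg+1)D_j$.

The $E_k$-component of $\omega(f)$ is the closed form $\omega_k(f)=\sum_{|J|=k}x_Jf$. Put $\iota_x=\sum x^i\iota_i$. Cartan's formula gives
$$
d\,\iota_x\omega_k(f)=(\deg+m)\,\omega_k(f)=\omega_k\big((\deg+m+k)f\big).\tag{14}
$$

(a) Put $r_k(t)=\psi_n(t)/(t+m+k)$ for $0\le k\le N$, and set
$$
A=\sum_{k=0}^N\iota_x\,\omega_k\big(r_k(\deg)f\big).
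$$
By (14), $dA=\omega(\psi_n(\deg)f)$. So Theorem 1 applies to $\psi_n(\deg)f$ with this $A$.

The partial fraction expansion of $1/\psi_n$ gives $\sum_k(-1)^k\binom Nkr_k=N!$. Hence
$$
(T_{-y}A)_I=\sum_{J\subset I}(-1)^{N-|J|}\,y_{I\setminus J}A_J=(-1)^NN!\;\iota_y\,y_I\,f .
$$
By (3), $\nu\wedge\iota_y=\frac14(\nu_1+\nu_2)(y_1+y_2)$ on $\Lambda^m$. When this acts on $y_If$, the projection $\Pi^-$ kills the terms $\nu_1y_1$ and $\nu_2y_2$ by chirality. The other two terms have the same projection, because $V^\pm$ consist of symmetric tensors. So
$$
\Pi^-T_{-y}(\nu\wedge A)=\tfrac12(-1)^NN!\;\Pi^-\,\nu_1y_2\cdots y_n\,f .
$$
Substituting in (1) gives the formula.

Now let $m=2$. The operator $\nabla\otimes\nabla$ acts as $\Delta$ on antisymmetric two-tensors, so $k_{n/2}=k_{n/2}\Pi^-$ away from the pole. By (9),
$$
\tfrac12(-1)^NN!\,K(x-y)=\frac1{2\pi^2}\,k_{n/2}(y-x).
$$
Since $Dz=\nu\,dS$ on $\partial\Omega$, we recover (FL).

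(b) Let $q_k(f)\in H^m(U)\otimes E_k$ be the class of $\omega_k(f)$. By (14), $q_k(\deg f)=-(m+k)\,q_k(f)$. Hence
$$
q_k(\psi(\deg)f)=\psi(-m-k)\,q_k(f).
$$
By Theorem 2, each $q_k$ maps onto the nonzero space $H^m(U)\otimes E_k$. So $q\circ\psi(\deg)=0$ if and only if $\psi(-m-k)=0$ for $k=0,\dots,N$, that is, if and only if $\psi_n$ divides $\psi$. Proposition 10 completes the proof. ∎

This identifies the operator in (FL): $\psi_n$ is the minimal polynomial of $\deg$ acting on the space of charges.

**Proof of Theorem 5.** Assume (i) and (ii), and let $f\in\mathcal R_n(U)$. Dualizing (ii) shows that $H^m(U')\to H^m(U)$ is onto. By Theorem 2 on $U'$, there is $F\in\mathcal R_n(U')$ such that $f-F$ has charge zero on $U$. By Theorem 2 on $U$, we have $f-F=Qh$ with $h:U\to V^-$ harmonic. By (H2), $h$ is a $C^\infty(U)$-limit of harmonic functions $h_\ell:U'\to V^-$. Then $F+Qh_\ell\in\mathcal R_n(U')$ converges to $f$ on $U$.

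Suppose (ii) fails. Let $z$ be an $m$-cycle that bounds in $U'$ but not in $U$. The continuous map $f\mapsto\int_z\omega(f)$ vanishes on $\mathcal R_n(U')$. It does not vanish on $\mathcal R_n(U)$, because $q$ is onto. So density fails.

Suppose (i) fails. Let $Y\subset U'\setminus U$ be nonempty, compact and relatively open. Then $U\cup Y$ is open, so there is an open $O$ with $Y\subset O\Subset U\cup Y$. Note that $\partial O\subset U$. Take $y\in\partial Y$ and $0\ne v\in V^-$, and put $f=K(\cdot-y)v\in\mathcal R_n(U)$.

If some sequence $F_\ell\in\mathcal R_n(U')$ converged to $f$ locally uniformly on $U$, it would be uniformly bounded on $\partial O$. By the maximum principle it would be uniformly bounded on $O$, so $f$ would be bounded on $O\setminus Y$. But $|f(x)|$ is a positive multiple of $|x-y|^{2-2m-n}$, and $y$ lies in the closure of $O\setminus Y$. So density fails. ∎
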